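# Monotone links in DAHA and EHA: a short proof by commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Lam attach to a monotone curve a skein element of the punctured torus. They compute its image in every spherical double affine Hecke algebra (DAHA). They also show that these images have a limit in the elliptic Hall algebra and satisfy a three-term relation. We give a short proof of these results. The hard step, independence of the rank, becomes the Leibniz rule and one induction on words. The argument uses no $SL_2(\mathbb Z)$-equivariance, no representations and no symmetric functions. It also expresses every limit in terms of just two generators.

## 1. The theorem

We use the conventions of [GL, MS, SV] and work over $\mathbb C(q^{1/2},t^{1/2})$. Put
$$z=t^{-1/2}-t^{1/2},\qquad M=(1-q)(1-t),\qquad \{n\}=1+qt+\dots+(qt)^{n-1}.$$

### The algebras

The DAHA $H_N$ has invertible generators $T_1,\dots,T_{N-1}$, $X_1,\dots,X_N$ and $Y_1,\dots,Y_N$. The $T_i$ satisfy the braid relations. The $X_j$ commute with each other, as do the $Y_j$. Each $T_i$ commutes with $X_j$ and $Y_j$ for $j\ne i,i+1$. The remaining relations are
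$$T_i-T_i^{-1}=z,\qquad X_{i+1}=T_iX_iT_i,\qquad Y_{i+1}=T_i^{-1}Y_iT_i^{-1},\tag{1}$$
$$X_1^{-1}Y_2=Y_2X_1^{-1}T_1^{-2},\qquad Y_1X_1\cdots X_N=qX_1\cdots X_NY_1.\tag{2}$$
By (1), each $T_i$ commutes with $\sum X_j$, $\sum Y_j$ and $\prod X_j$.

Let $e$ be the idempotent multiple of $\sum_{\sigma\in S_N}t^{-\ell(\sigma)/2}T_\sigma$, so that $T_ie=eT_i=t^{-1/2}e$. The positive spherical algebra $SH_N^+\subset eH_Ne$ is generated by elements $P^{(N)}_{m,n}$, where $m>0$ or $m=0<n$. We need only two of them:
$$P^{(N)}_{1,0}=q\,e\sum_jX_j\,e,\qquad P^{(N)}_{0,1}=e\sum_jY_j\,e.$$

Schiffmann and Vasserot [SV, Proposition 4.1 and Theorem 4.6] construct surjections $SH^+_N\to SH^+_{N-1}$ sending $P^{(N)}_{m,n}$ to $P^{(N-1)}_{m,n}$. They identify the positive elliptic Hall algebra $\mathcal E^+$ with the subalgebra of $\varprojlim SH_N^+$ generated by the sequences
$$u_{m,n}=\big(P^{(N)}_{m,n}\big)_{N\ge1}\big/\big(q^{\gcd(m,n)}-1\big).$$
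A sequence *has a limit in $\mathcal E^+$* if it belongs to this subalgebra. Equivalently, its terms are given by one noncommutative polynomial in the $P^{(N)}_{m,n}$ whose coefficients do not depend on $N$.

### Curves and words

A *curve* is the graph of a strictly increasing continuous function $f$ from $[0,m]$ onto $[0,n]$, where $m,n$ are positive integers. It is *primitive* if its only lattice points are its ends.

For a primitive curve $C$, take the highest up-right lattice path weakly below it. Its right steps start at the points $(j,\lfloor f(j)\rfloor)$, for $0\le j<m$. Record the path as a word $w_C$ in $R$ (right) and $U$ (up). This word begins with $R$ and ends with $U$. We call all such words *admissible*.

Write $X=X_1$ and $Y=Y_1$. We evaluate words in $H_N$ by
$$R=YXY^{-1},\qquad U=Y,\qquad\text{so that}\quad RU=UX.$$
Put $\gamma=1-t^N$ and $\langle h\rangle=\gamma\,ehe$.

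The lattice points of an arbitrary curve $C$ cut it into translates of primitive curves $C_1,\dots,C_k$, listed from left to right. The element of [GL, Definition 1.3] is
$$D_C^{(N)}=\langle w_{C_1}\rangle\cdots\langle w_{C_k}\rangle.$$

### Skein elements

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$, and let $\mathbb D$ be a small disc about $0$. The skein algebra of $\mathbb T-\mathbb D$ is spanned by framed oriented links in $(\mathbb T-\mathbb D)\times[0,1]$. Later factors are stacked on top of earlier ones. A negative crossing, a positive crossing and their smoothing satisfy
$$L_--L_+=zL_0.$$
A change of framing contributes a power of an additional scalar, which will never occur below.

For primitive $C$, lift its projection to $\mathbb T\times[0,1]$ with increasing height and close it with a vertical segment. Give this knot $L_C$ the blackboard framing. Small translations by $(-\epsilon,\epsilon)$ and $(\epsilon,-\epsilon)$ move it off $\mathbb D$ and give knots $K^{NW}$ and $K^{SE}$. Set
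$$C^{\mathbb T-\mathbb D}=\frac{K^{NW}-qK^{SE}}{1-q}.$$
For general $C$, set $C^{\mathbb T-\mathbb D}=C_1^{\mathbb T-\mathbb D}\cdots C_k^{\mathbb T-\mathbb D}$.

We recall the Morton–Samuelson map. Place points $p_1,\dots,p_N,p_*$ from southwest to northeast on the diagonal of $\mathbb D$. Consider framed tangles in $\mathbb T\times[0,1]$ with $N$ strings running from bottom to top, with ends over the $p_i$, and avoiding the *base string* $p_*\times[0,1]$. Impose the skein relations, together with $L_-=qL_+$ at crossings with the base string.

The resulting algebra is $H_N$ [MS, Theorems 3.7, 4.1 and 4.2; BCMN, Theorem 5.10]. Here $T_i$ is the clockwise half-turn of $p_i,p_{i+1}$, while $X_i$ and $Y_i$ move $p_i$ by $(1,0)$ and $(0,1)$. Braids are framed by a constant horizontal vector, which we take to be $(1,-1,0)$.

Inserting vertical strings over the marked points sends a link $L$ to an element $\iota(L)\in H_N$. The $T_i$ are supported over $\mathbb D$, so they commute with $\iota(L)$. Hence $\Phi_N(L)=e\,\iota(L)\,e$ defines an algebra homomorphism.

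### Statement

**Theorem** (Galashin–Lam [GL, Theorems 1.5–1.7]). *Let $C$ be a curve with $k$ primitive pieces.*

**(I)** *For every $N\ge1$,*
$$\Phi_N\big(C^{\mathbb T-\mathbb D}\big)=\big(t^{1/2}(1-q)\big)^{-k}D_C^{(N)},$$
*and this element lies in $SH_N^+$.*

**(II)** *The sequence $D_C^{(N)}$ has a limit $D_C\in\mathcal E^+$.*

**(III)** *Suppose that $C_+,C_-,C_0$ pass above, below and through a lattice point, and agree outside a small neighbourhood of it. Then*
$$D^{(N)}_{C_+}=qt\,D^{(N)}_{C_-}+D^{(N)}_{C_0},\qquad D_{C_+}=qt\,D_{C_-}+D_{C_0}.$$

We prove (II) in a sharper form. Let $\Lambda=\mathbb Z[qt,M,\{2\}^{-1},\{3\}^{-1},\dots]$.

**(II′)** *$D_C$ is a noncommutative polynomial in $u_{1,0}$ and $u_{0,1}$ with coefficients in $\Lambda$.*

## 2. Previous work and what is new

The only earlier proof I know is that of [GL]. The formula in (I) and the finite-rank relation in (III) are short local calculations there. Most of the work goes into (II). That work also supplies the membership in $SH_N^+$ in (I), since Morton and Samuelson use a smaller positive skein algebra [GL, §5.1.4]. It has five steps [GL, §§2.2–2.4, 3.2, 4]:

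1. Match the braid group action on the DAHA with the linear action on curves, using tori with a moving puncture.
2. Use this action to move an "almost linear" curve to a horizontal one.
3. Compute the horizontal element in the polynomial representation, by induction on the number of variables and plethystic identities.
4. Expand the result in power sums, and use faithfulness of the representation to return to the algebra.
5. Reduce every curve to products of almost linear curves by (III).

**The new contribution is to replace all five steps by the induction in §4.** Its inputs are the identities of §3, which we derive from the defining relations. This also gives (II′).

The two local calculations, Lemma (c) and §5, follow the ideas of [GL]. We prove them in full, including the symmetrizer identity quoted there and the isotopy given there by pictures. Identity (5) and the formula for $[X,Y_{i+1}]$ below appear in [SV, §2.1], and we reprove them too.

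Combining a three-term relation with a commutator formula has a precedent. Neguţ's shuffle algebra elements satisfy such relations [N; BHMPS, Proposition 4.2.1]. Gorsky and Neguţ [GN, §2] use them to present the positive half of the elliptic Hall algebra. González, Gorsky and Simental [GGS] use them to prove a generation theorem for the double Dyck path algebra. We use none of these results. In the DAHA, the one commutator formula we need is just the Leibniz rule.

The theorems quoted from [SV, MS, BCMN] in §1 serve only to define the limit and the map $\Phi_N$, as they do in [GL].

## 3. Three identities whose coefficients do not involve $N$

Put
$$\xi=\frac q{q-1}\sum_jX_j,\qquad \eta=\frac1{q-1}\sum_jY_j.$$
These elements commute with $e$. The $N$-th terms of $u_{1,0}$ and $u_{0,1}$ are $\xi e$ and $\eta e$.

**Lemma.** *In every $H_N$:*

(a) $[R,\xi]=[\eta,U]=0$ *and* $[U,\xi]=[\eta,R]=RU$.

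(b) $\langle R\rangle=-M\,\xi e$.

(c) $\langle AURB\rangle=qt\,\langle ARUB\rangle+\langle AU\rangle\langle RB\rangle$ *for all words $A,B$.*

*Proof.* For $N=1$ we have $e=1$, $R=qX$ and $UR=qRU$, and the claims are immediate. Let $N\ge2$, and put
$$c=T_1\cdots T_{N-1},\qquad J=T_1\cdots T_{N-1}T_{N-1}\cdots T_1,\qquad \theta_i=T_1\cdots T_i\cdots T_1=T_i\cdots T_1\cdots T_i.$$
The two expressions for $\theta_i$ agree by the braid relations. Repeatedly expanding the middle square by $T_i^{\pm2}=1\pm zT_i^{\pm1}$ gives
$$J^{\pm1}=1\pm z\sum_{i=1}^{N-1}\theta_i^{\pm1}.\tag{3}$$
By (1), the first relation in (2) can be written in either of the forms
$$XY_2=T_1^{-1}YT_1X,\qquad YX_2=T_1XT_1^{-1}Y.\tag{4}$$

The second form says that $YX_2Y^{-1}=cX_1c^{-1}$. Since $YT_{i+1}Y^{-1}=T_{i+1}=cT_ic^{-1}$, it follows that $YX_{i+1}Y^{-1}=cX_ic^{-1}$ for all $i<N$. The second relation in (2) reads
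$$Y(X_1\cdots X_N)Y^{-1}=q\,c(X_1\cdots X_N)c^{-1}.$$
Cancelling the $N-1$ equal factors leaves
$$R=q\,cX_Nc^{-1}=qJX,\qquad\text{that is,}\qquad YX=qJXY.\tag{5}$$

(a) By (4) and $T_1-T_1^{-1}=z$, we have $[X,Y_2]=zT_1^{-1}YX$ and $[X_2,Y]=zT_1XY$. The elements $T_2,\dots,T_{N-1}$ commute with $X$ and $Y$, so (1) gives
$$[X,Y_{i+1}]=z\theta_i^{-1}YX,\qquad [X_{i+1},Y]=z\theta_iXY.$$
Sum over $i$, add $[X,Y]$, and use (3) and (5):
$$\Big[X,\sum_jY_j\Big]=XY-J^{-1}YX=(1-q)XY,$$
$$\Big[\sum_jX_j,Y\Big]=JXY-YX=(q^{-1}-1)YX.$$
Thus $[\eta,X]=XY$ and $[U,\xi]=YX=RU$. The element $\eta$ commutes with $U=Y$, so $[\eta,R]=Y(XY)Y^{-1}=RU$. Finally, $\xi$ commutes with $R=qJX$.

(b) Let $s=1+t^{-1}+\dots+t^{1-N}$. Since $eJ=t^{1-N}e$, we have $\gamma eJ=(1-t)se$. Also $eX_je=t^{1-j}eXe$. Therefore
$$\langle R\rangle=q(1-t)s\,eXe=q(1-t)\,e\sum_jX_j\,e=-M\,\xi e.$$

(c) Let $e'$ be the symmetrizing idempotent for $T_2,\dots,T_{N-1}$. It commutes with $R$ and $U$, and $ee'=e$. Decomposing $S_N$ into cosets of the stabilizer of $1$ gives
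$$se=e'+\sum_{i=1}^{N-1}t^{-i/2}e'T_1\cdots T_i.$$
On the other hand, $z\,e'\theta_i=(1-t)t^{-i/2}e'T_1\cdots T_i$. So (3) yields
$$e'J=e'+(1-t)(se-e')=te'+\gamma eJ.$$
Multiplying on the right by $qX$ gives $e'R=qt\,e'X+\gamma eR$. Now multiply on the left by $\gamma eAU$ and on the right by $Be$. Since $eAUe'=eAU$ and $UX=RU$, the result is (c). ∎

## 4. The induction: proof of (II′), (II) and (III)

Regard $\langle w\rangle$ as a sequence indexed by $N$, that is, as an element of $\prod_N eH_Ne$. Let $\mathcal S$ be the $\Lambda$-subalgebra generated by $u_{1,0}$ and $u_{0,1}$. By Lemma (a) and the Leibniz rule,
$$[u_{0,1},\langle RU^n\rangle]=\langle RU^{n+1}\rangle,\tag{6}$$
$$[\langle R^{m-1}U^n\rangle,u_{1,0}]=\sum_{j=0}^{n-1}\langle R^{m-1}U^jRU^{n-j}\rangle.\tag{7}$$

**Proposition.** *For every admissible word $w$, we have $\langle w\rangle\in\mathcal S$.*

*Proof.* Let $w$ have $m$ letters $R$ and $n$ letters $U$. We induct on $m$. If $m=1$, then $w=RU^n$, and the claim follows from Lemma (b) and (6).

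Let $m\ge2$, and write $\equiv$ for equality modulo the $\Lambda$-submodule $\mathcal S$. Suppose $AURB$ is admissible and has $m$ letters $R$. Then $ARUB$, $AU$ and $RB$ are admissible, and the last two have fewer letters $R$. By induction and Lemma (c),
$$\langle AURB\rangle\equiv qt\,\langle ARUB\rangle.$$
Sorting the letters therefore gives $\langle w\rangle\equiv(qt)^{r}\langle R^mU^n\rangle$, where $r$ counts the pairs in $w$ in which a $U$ precedes an $R$.

Apply the same sorting to each term on the right of (7). The left side of (7) lies in $\mathcal S$ by induction, so
$$0\equiv\big(1+qt+\dots+(qt)^{n-1}\big)\langle R^mU^n\rangle.$$
The coefficient is invertible in $\Lambda$. Hence $\langle R^mU^n\rangle\equiv0$, and so $\langle w\rangle\equiv0$. ∎

The sequence $(D_C^{(N)})_N$ is a product of such elements, so it lies in $\mathcal S\subset\mathcal E^+$. This proves (II′), (II), and the membership assertion in (I).

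For (III), write the words of the two pieces of $C_0$ that meet at the given lattice point as $AU$ and $RB$. In $C_+$ these two pieces become one, with word $AURB$. In $C_-$ they become one with word $ARUB$. All other pieces are unchanged. So (III) is Lemma (c) multiplied by the remaining factors. It holds for every $N$, hence also in $\mathcal E^+$. ∎

## 5. The skein image: proof of the formula in (I)

Both sides of the formula are multiplicative, so let $C$ be primitive. We push $L_C$ across the vertical strings one at a time.

Only the position of $C$ relative to lattice points matters. We may therefore take $C$ smooth, with positive slope, and with slope $1$ near its ends. Take $\mathbb D$ so small that the projection of $C$ meets it only in the diagonal diameter. Tilt the vertical segment of $L_C$ so that the knot descends over this diameter and ascends elsewhere. It now meets each of the $N+1$ vertical strings once.

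For $0\le i\le N$, let $K_i$ be the tangle obtained by pushing the knot slightly southeast at $p_1,\dots,p_i$, and slightly northwest at the other marked points. Seen from the southeast, the knot runs from left to right and the strings run upward. So passing on the southeast side is a positive crossing. The skein relations give
$$K_0=\iota(K^{NW}),\qquad K_N=q\,\iota(K^{SE}),\qquad K_{i-1}-K_i=zZ_i,\tag{8}$$
where $Z_i$ is the smoothing at the $i$-th string. We identify these tangles in three steps.

**Each $Z_i$ is a braid.** All its strings except the $i$-th are vertical. The $i$-th projects to a loop $\lambda_i$. This loop leaves $p_i$, passes northwest of the later marked points, follows $C$, passes southeast of $p_1,\dots,p_{i-1}$, and returns to $p_i$.

Whenever two points of this string have the same projection, the earlier one is lower. Indeed, such pairs occur only outside $\mathbb D$, where the string ascends, and on its two vertical ends. Linear interpolation from its height function to a strictly increasing one preserves this property, and is therefore an isotopy. It turns $Z_i$ into the braid that moves $p_i$ around $\lambda_i$.

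Throughout, the horizontal part of each tangent vector is zero or has a positive northeast component. So the constant vector $(1,-1,0)$ is never tangent. It gives the blackboard framing on the knots and the standard framing on the braids. Hence no framing factor appears.

**We have $Z_{i+1}=T_i^{-1}Z_iT_i^{-1}$.** The braid $T_i^{-1}$ is a counterclockwise half-turn. In $T_i^{-1}Z_iT_i^{-1}$, the point starting at $p_{i+1}$ first moves back past its neighbour on the northwest side. This cancels the first passage of $\lambda_i$. At the end, it passes the same neighbour on the southeast side. The resulting loop is $\lambda_{i+1}$.

**We have $Z_1=w_C$.** In both braids only $p_1$ moves, so it suffices to compare the two loops. Take $p_1$ as the origin and lift to $\mathbb R^2$. The other marked points lie on short slits, one just northeast of each lattice point. Both loops lift to paths from $(0,0)$ to $(m,n)$ with weakly increasing first coordinate. In the complement of the slits, such a path is determined up to homotopy by which slits it passes above.

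The step $R=YXY^{-1}$ goes up, right and down. Started at $(j,l)$, it passes between the slits at $(j,l)$ and $(j,l+1)$. So for $0\le j<m$, the path of $w_C$ passes between the slits at $(j,\lfloor f(j)\rfloor)$ and $(j,\lfloor f(j)\rfloor+1)$. The lift of $\lambda_1$ does the same. For $j>0$ this holds because it follows $C$, and for $j=0$ because it starts northwest of the slit at the origin. Thus $Z_1=w_C$.

It follows that $eZ_ie=t^{i-1}ew_Ce$. Summing (8) over $i$ gives
$$\Phi_N\big(K^{NW}-qK^{SE}\big)=z(1+t+\dots+t^{N-1})\,ew_Ce=t^{-1/2}\langle w_C\rangle.$$
Dividing by $1-q$ proves (I), and completes the proof of the theorem. ∎

## 6. Remarks

**An explicit recursion.** Keeping the product terms in §4 gives, for $m\ge2$,
$$\{n\}\,\langle R^mU^n\rangle=[\langle R^{m-1}U^n\rangle,u_{1,0}]-\sum_{i=1}^{n-1}\{n-i\}\,\langle R^{m-1}U^i\rangle\langle RU^{n-i}\rangle.$$
The initial values are $\langle RU^n\rangle=-M(\operatorname{ad}u_{0,1})^nu_{1,0}=-Mu_{1,n}$. Together with Lemma (c), this computes every $D_C$. The coefficients are symmetric in $q$ and $t$, and have no pole at $t=q^{-1}$ or at $t=1$.

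**A check.** For the curve from $(0,0)$ to $(2,2)$ passing below $(1,1)$, the recursion gives
$$D_C=\langle RRUU\rangle=\frac{M\,[u_{1,0},u_{1,2}]-M^2u_{1,1}^2}{1+qt}.$$
This agrees with [GL, Example 4.2] after substituting the expression for $u_{2,2}$ from [GL, Example 3.1].

**Scope.** The longer route of [GL] also yields a closed formula for almost linear curves in terms of the generators on one ray. That formula is not part of the theorem, and we neither use nor reprove it.
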